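\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\RN}{\mathcal{R}_N}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\allowdisplaybreaks

\title{Sharp convergence rates for matrix hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zeitlin's model replaces the vorticity of a two-dimensional (2-D) ideal fluid on the sphere by an $N\times N$ matrix.
How accurate is it?
Modin and Viviani proved convergence in $L^2$ for initial vorticity in $H^s$ with $s>3$.
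Here we determine the worst-case error on balls of $H^s$, up to constants, for every $s>1$.
It is $N^{-s^2/(s+1)}$ for $1<s<2$, $N^{-4/3}(\log N)^{1/3}$ for $s=2$, $N^{-2s/3}$ for $2<s<3$, and $N^{-2}$ for $s\geq3$.
We also show that convergence itself requires no smoothness.
For bounded vorticity, the model converges strongly in $L^2$ to Yudovich's solution.
Along subsequences, it converges strongly for all square integrable data, and weakly for Toeplitz quantized vortex sheets in Delort's class.
The proofs rest on an expansion of the matrix commutator that is uniform in the spherical harmonic degrees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A 2-D ideal fluid draws its vorticity into ever thinner filaments, whereas a computer holds only finitely many numbers.
Every discretization must therefore go wrong at some scale.
The model of Zeitlin~\cite{Ze1991,Ze2004}, built on the quantization of Hoppe~\cite{Ho1982}, does so without giving up the geometry: vorticity becomes an $N\times N$ matrix, transport becomes unitary conjugation, and the Casimirs become spectral invariants.
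But which scales does it move correctly?
And does it still approximate the Euler equations when the vorticity is rough, as it is for a vortex patch?

Gallagher~\cite{Ga2002} proved consistency and convergence on the flat torus.
On the sphere, Flandoli, Pappalettera, and Viviani~\cite{FlPaVi2022} estimated the structure constants and obtained a limit in law for white noise data.
Building on these works, Modin and Viviani~\cite{MoVi2026} proved $L^2$ convergence for initial vorticity in $H^s(\Ss^2)$ with $s>3$.
With its free parameters optimized, their estimate has the order $2(s-3)/(s+2)$, which vanishes as $s\downarrow3$ and never reaches two.
To our knowledge, it is the best available result for deterministic solutions of the nonlinear equations on the sphere.
Related results concern linearized stability (Modin and Perrot~\cite{MoPe2024}), second order convergence of simple unstable eigenvalues of polynomial zonal flows (Vrabel~\cite{Vr2026}), and time discretization (Bronasco and Modin~\cite{BrMo2026}).

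A heuristic, borrowed from the dipole picture in non-commutative field theory~\cite{BiSu2000}, suggests what to expect.
The matrix of a wave with wave number $k$ couples points at a distance of order $k/N$.
The commutator thus replaces a derivative of the stream function by a centered difference over that distance.
If the stream function is $C^3$, the frequency of the wave is then off by $k^3/N^2$.
If it is only $C^{1+s}$, as for vorticity in $H^s$ with $1<s<2$, the frequency is off by $N(k/N)^{1+s}$.
Waves for which this quantity exceeds one are lost, and they may carry a vorticity of size $k^{-s}$.

Our first aim is to prove that this picture is exact, apart from a logarithm at $s=2$.
Theorem~\ref{thm:main} gives matching upper and lower bounds for every $s>1$, which is the whole range of classical $H^s$ well-posedness (see Table~\ref{tbl:rates}).
Our second aim, addressed in Sec.~\ref{sec:rough}, is convergence without any smoothness: for bounded and square integrable vorticity (Theorem~\ref{thm:L2}), and for vortex sheets (Theorem~\ref{thm:sheets}).
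Both rely on the bracket estimates in Sec.~\ref{sec:quantization}.
We begin by collecting what is needed about the Euler equations.

\begin{table}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lcc}\toprule
\emph{Regularity} & \emph{Bound in \cite{MoVi2026}} & \emph{Sharp rate $\rho_N(s)$}\\ \midrule
$1<s<2$ & -- & $N^{-s^2/(s+1)}$\\
$s=2$ & -- & $N^{-4/3}(\log N)^{1/3}$\\
$2<s\leq3$ & -- & $N^{-2s/3}$\\
$s>3$ & $N^{-2(s-3)/(s+2)}$ & $N^{-2}$\\ \bottomrule
\end{tabular}
\medskip
\caption{The $L^2$ vorticity error for initial data in $H^s(\Ss^2)$. The last column defines $\rho_N(s)$.}\label{tbl:rates}
\end{table}

\section{Background: solutions of the 2-D Euler equations}\label{sec:background}

The unit sphere carries the Poisson bracket $\{f,g\}=x\cdot(\nabla f\times\nabla g)$.
We write $\langle f,g\rangle=\int_{\Ss^2}fg$, without conjugation also for complex functions.
The trilinear form $\langle\{f,g\},h\rangle$ is alternating.
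The operators $\X_\alpha=\{x_\alpha,\cdot\}$ generate the rotations, and $\Delta=\sum_\alpha\X_\alpha^2$.
Let $V_\ell$ be the complex eigenspace of $-\Delta$ with eigenvalue $\lambda_\ell=\ell(\ell+1)$, let $Y_{\ell m}$ be an orthonormal basis of it, and let $f_\ell=\Pi_\ell f$ be the orthogonal projection onto it.
Vorticities and stream functions are real and have zero mean.
For functions of zero mean we put $G=(-\Delta)^{-1}$ and use the Sobolev norms
\[
\norm{f}_s^2=\sum_{\ell\geq1}\lambda_\ell^s\norm{f_\ell}_{L^2}^2 .
\]
Constants implicit in $\lesssim$ and $O(\cdot)$ never depend on $N$ or on harmonic degrees.

In terms of the vorticity $\omega$, the Euler equations read
\begin{equation}\label{eq:euler}
\dot\omega+\{\omega,\psi\}=0,\qquad\psi=G\omega .
\end{equation}
The norm $\norm\omega_{-1}$ is the $L^2$ norm of the velocity.
Integration by parts gives
\begin{equation}\label{eq:Q}
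Q_h(\omega)\coloneqq\langle\omega,\{\psi,h\}\rangle=\sum_\alpha\langle\X_\alpha\psi,\{\psi,\X_\alpha h\}\rangle ,
\end{equation}
so $Q_h$ is a bounded quadratic form on $H^{-1}$ if $h\in C^2$.
A \emph{weak solution} is a weakly continuous curve in $H^{-1}$ such that
\[
\langle\omega(t),h\rangle=\langle\omega_0,h\rangle-\int_0^tQ_h(\omega(\tau))\,d\tau
\qquad\text{for all smooth }h .
\]
This is the usual weak form of the velocity equation.
We use three classical facts.

\begin{itemize}
\item[(E1)] If $s>1$ and $\norm{\omega_0}_s\leq R$, there is a unique solution in $C([0,T];H^s)$, and $\norm{\omega(t)}_s\leq C(s,R,T)$. It is smooth if $\omega_0$ is smooth (see \cite{EbMa1970} and \cite[Ch.~17]{Ta2011}).
\item[(E2)] If $\omega_0\in L^\infty$, there is a unique bounded weak solution, and it fulfills $\norm{\omega(t)}_{L^\infty}\leq\norm{\omega_0}_{L^\infty}$ (Yudovich~\cite{Yu1963}).
\item[(E3)] A weak solution in $L^\infty(0,T;L^2)$ belongs to $C([0,T];L^2)$ and conserves $\int f(\omega)$ for every continuous $f$ of at most quadratic growth.
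Indeed, its velocity is divergence free and bounded in $H^1$, so the solution is renormalized by DiPerna and Lions~\cite{DiLi1989}. Their commutator lemma is local and applies in area preserving charts.
\end{itemize}

\section{Quantization and the rate of convergence}\label{sec:quantization}

\subsection{Quantization via coherent states}

Let $N\geq2$ and $\hbar=2/\sqrt{N^2-1}$.
Let $S_1,S_2,S_3\in\su(N)$ be an irreducible representation of $\mathfrak{so}(3)$, with $[S_1,S_2]=S_3$ and cyclic permutations.
Matrices are given the scaled Frobenius norm $\norm A_0^2=\frac{4\pi}N\operatorname{tr}(A^\dagger A)$.

For $x\in\Ss^2$, let $\mathbf e_x$ be a unit eigenvector of $-\ii\,x\cdot S$ for its largest eigenvalue $(N-1)/2$.
The \emph{symbol map} and its adjoint, the \emph{Toeplitz quantization}, are
\[
\sigma(A)(x)=\mathbf e_x^\dagger A\mathbf e_x,\qquad
\sigma^*(f)=\frac N{4\pi}\int_{\Ss^2}f(x)\,\mathbf e_x\mathbf e_x^\dagger\,dx .
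\]
Both are equivariant; in particular, $\sigma([S_\alpha,A])=\X_\alpha\sigma(A)$.
Both preserve positivity and the unit, and they match $\int_{\Ss^2}$ with $\frac{4\pi}N\operatorname{tr}$.
The Berezin transform $\mathcal B=\sigma\sigma^*$ has the kernel $\frac N{4\pi}\big(\frac{1+x\cdot y}2\big)^{N-1}$, and it acts on $V_\ell$ as multiplication by
\begin{equation}\label{eq:beta}
\beta_\ell=\prod_{j=1}^\ell\frac{N-j}{N+j}\quad(\ell<N),\qquad\beta_\ell=0\quad(\ell\geq N);
\end{equation}
see Berezin~\cite{Be1975} or \cite{AsRuSo2024}.
Hence
\begin{equation}\label{eq:TN}
T_Nf=\ii\sum_{\ell<N}\beta_\ell^{-1/2}\sigma^*(f_\ell)
\end{equation}
defines an equivariant isometry from $V_0\oplus\dots\oplus V_{N-1}$ onto $\Cc^{N\times N}$.
It takes real functions to $\mathfrak u(N)$, with $T_N1=\ii I$ and $T_Nx_\alpha=\hbar S_\alpha$, and
\begin{equation}\label{eq:symbol}
\sigma(A)=\ii\,\mathcal B^{1/2}T_N^*A .
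\end{equation}

\begin{remark}
A real equivariant isometry is unique up to one sign for each degree, and \eqref{eq:TN} makes the standard choice~\cite{Ho1982,VaGr1989}.
Thus $T_N$ is the map, from spherical harmonics to matrix harmonics, in the convergence theorem of \cite{MoVi2026}.
It differs from $\ii\sigma^*$ by a factor that depends on the degree, so we do not use the identification with Toeplitz quantization made in \cite[App.~B]{MoVi2026}.
\end{remark}

With $\Delta_N=\sum_\alpha[S_\alpha,[S_\alpha,\cdot\,]]$, the Euler--Zeitlin equation for $W\in\su(N)$ is
\begin{equation}\label{eq:zeitlin}
\dot W+\frac1\hbar[W,P]=0,\qquad-\Delta_NP=W .
\end{equation}
To compare it with \eqref{eq:euler}, we pull the commutator back to functions:
\[
\{f,g\}_N=\frac1\hbar T_N^*[T_Nf,T_Ng],\qquad\RN(f,g)=\{f,g\}_N-\{f,g\}.
\]
We also set $\{\cdot,\cdot\}_\infty=\{\cdot,\cdot\}$.
Since $\Delta_NT_N=T_N\Delta$, the function $\omega_N=T_N^*W$ solves
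\begin{equation}\label{eq:lifted}
\dot\omega_N+\{\omega_N,\psi_N\}_N=0,\qquad\psi_N=G\omega_N .
\end{equation}
The form $\langle\{f,g\}_N,h\rangle=-\frac{4\pi}{N\hbar}\operatorname{tr}([T_Nf,T_Ng]T_Nh)$ is alternating.
Consequently, $\norm{\omega_N}_0$ and $\norm{\omega_N}_{-1}$ are conserved.

\subsection{Bracket estimates via representation}

On the torus, bilinear estimates follow from Young's inequality for Fourier coefficients.
On the sphere, Schur's lemma provides a substitute.
Let $B$ be a rotation equivariant bilinear map from pairs of spherical polynomials of zero mean to $L^2$.
For $a,b\geq1$, define $\kappa_B(a,b)\geq0$ by
\[
\sum_{m,m'}\norm{B(Y_{am},Y_{bm'})}_{L^2}^2=\frac{(2a+1)(2b+1)}{4\pi}\,\kappa_B(a,b)^2 .
\]
This is a seminorm in $B$.
By the Clebsch--Gordan rule, $B(V_a,V_b)$ only has components of degree $|a-b|\leq c\leq a+b$.
Multiplying these components by numbers of modulus at most $M$ increases $\kappa_B(a,b)$ by at most the factor $M$.

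\begin{lemma}\label{lem:schur}
For such a map $B$,
\begin{equation}\label{eq:young}
\norm{B(f,g)}_{L^2}\leq\sum_a\sqrt a\,\norm{f_a}_0\Big(\sum_b\kappa_B(a,b)^2\norm{g_b}_0^2\Big)^{1/2}.
\end{equation}
Moreover, for $p,q\geq0$ we have $\norm{B(f,g)}_{L^2}\leq(\Sigma_1^{1/2}+\Sigma_2^{1/2})\norm f_p\norm g_q$, where
\begin{equation}\label{eq:Sigma}
\Sigma_1=\sup_b\sum_{a\leq b}\frac{a\,\kappa_B(a,b)^2}{a^{2p}b^{2q}},\qquad
\Sigma_2=\sup_a\sum_{b\leq a}\frac{b\,\kappa_B(a,b)^2}{a^{2p}b^{2q}} .
\end{equation}
\end{lemma}

\begin{proof}
The Hermitian form $g\mapsto\sum_m\norm{B(Y_{am},g)}_{L^2}^2$ does not depend on the orthonormal basis of $V_a$, so it is rotation invariant.
The spaces $V_b$ are irreducible and mutually inequivalent.
By Schur's lemma, the form therefore equals $\frac{2a+1}{4\pi}\sum_b\kappa_B(a,b)^2\norm{g_b}_0^2$.
By the Cauchy--Schwarz inequality, $\norm{B(f_a,g)}_{L^2}^2$ is at most $\norm{f_a}_0^2$ times this form.
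Summation over $a$ gives \eqref{eq:young}.

Now apply \eqref{eq:young} to the equivariant map $\sum_{a\leq b}B(f_a,g_b)$, and use the Cauchy--Schwarz inequality in $a$ with the weight $a^p$.
This gives the term with $\Sigma_1$.
The remaining part of $B$ is treated in the same way, with the arguments exchanged.
\end{proof}

It remains to estimate $\kappa$ for the two brackets.
Their difference is governed by the bidifferential operator
\begin{multline}\label{eq:D}
D(f,g)=\{(\Delta+2)f,(\Delta+2)g\}-\sum_{\alpha,\gamma}\{\X_\alpha\X_\gamma f,\X_\alpha\X_\gamma g\}\\
+2\sum_\alpha\{\X_\alpha f,\X_\alpha g\}-\{f,g\}.
\end{multline}

\begin{proposition}[Uniform bracket expansion]\label{prop:expansion}
For all $N\geq2$ and $a,b\geq1$, with absolute constants,
\begin{gather*}
\kappa_{\{\cdot,\cdot\}}(a,b)\lesssim ab,\qquad
\kappa_{\{\cdot,\cdot\}_N}(a,b)\lesssim\min(ab,N),\\
\kappa_{\RN}(a,b)\lesssim ab\,\min\Big(1,\frac{ab}N\Big)^2,\qquad
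\kappa_{\RN+D/(6N^2)}(a,b)\lesssim\frac{(ab)^4}{N^3}.
\end{gather*}
\end{proposition}

The proof is given in Appendix~\ref{app:expansion}.
Expansions of the matrix product in powers of $1/N$, for fixed degrees, are well known~\cite{FrKr2002,DoFrMoSp2022}.
What matters here is that the remainder is controlled by $ab/N$ alone.

\begin{corollary}\label{cor:brackets}
Let $q>1$. Then
\begin{align}
\norm{\{Gf,g\}_N}_0&\leq C_q\norm f_0\norm g_q\qquad(2\leq N\leq\infty),\label{eq:b1}\\
\norm{\RN(f,g)}_0&\lesssim N^{-1/2}\norm f_2\norm g_2,\label{eq:b2}\\
\norm{\{f,g\}_N}_0&\lesssim N(\norm f_0\norm f_2)^{1/2}\norm g_0,\label{eq:b3}\\
\norm{\RN(f,g)}_0&\lesssim N^{-2}\norm f_5\norm g_3,\label{eq:b4}\\
\norm{\RN(f,g)+\tfrac1{6N^2}D(f,g)}_0&\lesssim N^{-3}(\norm f_4\norm f_6)^{1/2}\norm g_4 .\label{eq:b5}
\end{align}
\end{corollary}

\begin{proof}
For \eqref{eq:b1}, take $p=2$ and $\kappa\lesssim ab$ in \eqref{eq:Sigma}.
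The sums are bounded by multiples of $b^{2-2q}\sum_{a\leq b}a^{-1}$ and $a^{-2}\sum_{b\leq a}b^{3-2q}$, which are bounded.
For \eqref{eq:b2}, take $p=q=2$ and use $\kappa_{\RN}^2\lesssim(ab)^3/N$.
Then $\Sigma_1\lesssim\sup_b\sum_{a\leq b}(bN)^{-1}=N^{-1}$, and likewise for $\Sigma_2$.
The other three estimates follow from \eqref{eq:young} and
\[
\sum_aa^{j+1/2}\norm{f_a}_0\lesssim A\norm f_j+A^{-1}\norm f_{j+2},
\]
with $A^2=\norm f_{j+2}/\norm f_j$ and $j=0,3,4$.
The last inequality is obtained by splitting the sum at $a=A$.
\end{proof}

\subsection{The sharp rate}

Let $\omega$ solve \eqref{eq:euler} with initial data $\omega_0$, and let $W$ solve \eqref{eq:zeitlin} with $W(0)=T_N\omega_0$.
The worst-case error on a Sobolev ball is
\[
\mathcal E_N(s,R,T)=\sup_{\norm{\omega_0}_s\leq R}\ \sup_{0\leq t\leq T}\norm{T_N^*W(t)-\omega(t)}_0 .
\]

\begin{theorem}\label{thm:main}
Let $s>1$ and $R,T>0$, and let $\rho_N(s)$ be as in Table~\ref{tbl:rates}.
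There is a constant $C=C(s,R,T)$ such that, for all $N\geq2$,
\[
C^{-1}\rho_N(s)\leq\mathcal E_N(s,R,T)\leq C\rho_N(s).
\]
Moreover, the order two is exact for every smooth $\omega_0$ with $D(\omega_0,G\omega_0)\neq0$, and such data exist.
\end{theorem}

\begin{proof}
The upper bound is proved in Appendix~\ref{app:upper} and the lower bound in Appendix~\ref{app:lower}.
It suffices to consider large $N$.
Indeed, $\mathcal E_N\leq2R$ by conservation of enstrophy, and $\mathcal E_N>0$ since $T_N$ annihilates $V_N$.
\end{proof}

The spectral norm fulfills $\norm A_\infty\leq\sqrt{N/4\pi}\,\norm A_0$, and the exponent $s^2/(s+1)$ exceeds $1/2$ exactly when $s>1$.
We thus obtain convergence also in the matrix analog of $L^\infty$.

\begin{corollary}
If $\omega_0\in H^s$ with $s>1$, then
\[
\sup_{0\leq t\leq T}\norm{W(t)-T_N\omega(t)}_\infty\lesssim N^{1/2}\rho_N(s)\to0 .
\]
\end{corollary}

\section{Rough vorticity}\label{sec:rough}

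So far we have viewed the Euler solution as an approximate solution of Zeitlin's model.
For rough data we exchange the roles.
By \eqref{eq:lifted},
\begin{equation}\label{eq:weakN}
\frac d{dt}\langle\omega_N,h\rangle+Q_h(\omega_N)=-\langle\omega_N,\RN(\psi_N,h)\rangle ,
\end{equation}
and Corollary~\ref{cor:brackets} controls the right-hand side by conserved quantities alone.

\subsection{Finite enstrophy and Yudovich solutions}

\begin{theorem}\label{thm:L2}
Let $\omega_0\in L^2$, $W(0)=T_N\omega_0$, and $T>0$.
\begin{enumerate}
\item The sequence $\omega_N=T_N^*W$ is precompact in $C([0,T];L^2)$.
Each of its limit points is a weak solution of \eqref{eq:euler} with initial data $\omega_0$, and it conserves the Casimirs listed in \textup{(E3)}.
\item If $A=\norm{\omega_0}_{L^\infty}<\infty$, the whole sequence converges in $C([0,T];L^2)$ to Yudovich's solution $\omega$.
With an absolute constant $C$, the velocity error fulfills
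\[
\norm{\omega_N(t)-\omega(t)}_{-1}\leq CA\,N^{-\frac14\exp(-CAt)},\qquad t\geq0 .
\]
\end{enumerate}
\end{theorem}

With \eqref{eq:b2} at hand, the proof follows familiar lines from the inviscid limit (\emph{cf.}~\cite{Yu1963,Ch1996,LoMaNu2006}).

\begin{proof}
(1) The sequence is bounded in $L^2$.
By \eqref{eq:b1}, it is uniformly Lipschitz in time with values in $H^{-2}$.
By the Arzel\`a--Ascoli theorem and interpolation, every subsequence has a further subsequence that converges in $C([0,T];H^{-1})$, to some $\omega\in L^\infty(0,T;L^2)$.
By \eqref{eq:b2}, the right-hand side of \eqref{eq:weakN} is $O(N^{-1/2}\norm{\omega_0}_0^2\norm h_2)$.
Since $Q_h$ is continuous on $H^{-1}$, the limit is a weak solution, and (E3) applies to it.

Let $t_N\to t$.
Along the subsequence, $\omega_N(t_N)\rightharpoonup\omega(t)$ in $L^2$, and
\[
\norm{\omega_N(t_N)}_0=\norm{\omega_N(0)}_0\to\norm{\omega_0}_0=\norm{\omega(t)}_0 .
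\]
Hence $\omega_N(t_N)\to\omega(t)$ strongly.
Since $\omega$ is continuous in $L^2$, the convergence is uniform in time.

(2) We may assume that $A>0$.
Put $w=\omega_N-\omega$ and $\xi=Gw=\psi_N-\psi$.
As $w$ is bounded in $L^2$ and Lipschitz in $H^{-2}$, the function $\norm w_{-1}^2$ is Lipschitz, with derivative $2\langle\dot w,\xi\rangle$.
We use \eqref{eq:weakN}, \eqref{eq:b2}, and $\{\psi_N,\xi\}=\{\psi,\xi\}$ to get
\[
\frac12\frac d{dt}\norm w_{-1}^2=-\langle w,\{\psi,\xi\}\rangle+O(A^3N^{-1/2})=Q_\psi(w)+O(A^3N^{-1/2}).
\]
The Calder\'on--Zygmund estimate gives $\norm\psi_{W^{2,p}}\lesssim pA$ uniformly for $2\leq p<\infty$.
By \eqref{eq:Q}, which extends to $H^2$ functions by density, and by H\"older's inequality,
\[
|Q_\psi(w)|\lesssim pA\norm{\nabla\xi}_{L^{2p/(p-1)}}^2\leq pA\norm w_{-1}^{2-4/p}\norm{\nabla\xi}_{L^4}^{4/p}.
\]
Choose an absolute constant $C_0$ such that $\norm{\nabla\xi}_{L^4}^2\leq C_0A^2$ and $\norm w_{-1}^2\leq C_0A^2/4$.
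Then $Z=\norm w_{-1}^2/(C_0A^2)+N^{-1/2}$ fulfills $Z\leq1$ and $\dot Z\lesssim ApZ^{1-2/p}$.
The choice $p=2\log(\ee/Z)$ yields $\dot Z\leq CAZ\log(\ee/Z)$, whence
\[
Z(t)\leq\ee\,\big(Z(0)/\ee\big)^{\exp(-CAt)}.
\]
Since $Z(0)\lesssim N^{-1/2}$, the velocity estimate follows.
It shows that $\omega$ is the only limit point in (1).
\end{proof}

\begin{remark}
Since $\norm{\omega_N}_0\leq\norm\omega_0$, we have $\norm w_0^2\leq2|\langle w,\omega\rangle|$.
If $\omega(t)\in H^q$ for some $0<q\leq1$, interpolation gives $\norm w_0^{1+q}\leq2\norm\omega_q\norm w_{-1}^q$.
The vorticity then also converges at an algebraic rate.
This applies to vortex patches with regular boundary.
\end{remark}

\subsection{Vortex sheets}

For measures, the natural initial matrix is the Toeplitz quantization, since it preserves positivity.
The next result covers vortex sheets of one sign on an integrable background, as well as all data in $L^p$ with $p>1$.

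\begin{theorem}\label{thm:sheets}
Let $\omega_0\in H^{-1}$ be a finite signed measure of zero mean whose negative part $\omega_0^-$ belongs to $L^1$, and let $W(0)=\ii\sigma^*(\omega_0)$.
Then every subsequence of $\omega_N=T_N^*W$ has a further subsequence that converges weakly in $H^{-1}$, for each $t\in[0,T]$, to a weak solution of \eqref{eq:euler} with initial data $\omega_0$.
\end{theorem}

\begin{proof}
From \eqref{eq:beta} we get $1-\lambda_\ell/N\leq\beta_\ell\leq\ee^{-\lambda_\ell/N}$ for $\ell<N$.
Since $\omega_N(0)=\mathcal B^{1/2}\omega_0$, the conservation laws give $\norm{\omega_N(t)}_{-1}\leq\norm{\omega_0}_{-1}$ and
\[
\varepsilon_N\coloneqq\frac{\norm{\omega_N(t)}_0^2}N\leq\sum_\ell\frac{\lambda_\ell}N\ee^{-\lambda_\ell/N}\norm{\Pi_\ell\omega_0}_{-1}^2\to0 .
\]
By \eqref{eq:b4} and $\norm{\psi_N}_3\leq N\norm{\omega_N}_0$, the right-hand side of \eqref{eq:weakN} is $O(\varepsilon_N\norm h_5)$.
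Thus $\langle\omega_N,h\rangle$ is uniformly Lipschitz for each smooth $h$.
After passing to a subsequence, $\omega_N(t)\rightharpoonup\omega(t)$ in $H^{-1}$ for all $t$, with $\omega$ weakly continuous and $\omega(0)=\omega_0$.
By dominated convergence, it remains to prove that $Q_h(\omega_N(t))\to Q_h(\omega(t))$ for each $t$.

Let $\bar\omega_N=\mathcal B^{1/2}\omega_N=-\ii\sigma(W)$.
Since $(1-\beta_\ell^{1/2})^2\leq\lambda_\ell/N$, we have $\norm{\omega_N-\bar\omega_N}_{-1}^2\leq\varepsilon_N$, so we may replace $\omega_N$ by $\bar\omega_N$.
The flow \eqref{eq:zeitlin} has the form $W(t)=FW(0)F^\dagger$ with $F$ unitary.
Hence $\bar\omega_N(t)=\mathcal K\omega_0$, where $\mathcal Kf=\sigma(F\sigma^*(f)F^\dagger)$ preserves positivity, constants, and total mass.
It follows that $\bar\omega_N$ is bounded in $L^1$ and that, for every $\Gamma>0$,
\[
\bar\omega_N^-\leq\Gamma+\mathcal K(\omega_0^--\Gamma)_+ .
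\]

From here on, the argument is that of Delort~\cite{De1991} and Schochet~\cite{Sc1995}.
For small $r$, let $0\leq\zeta\leq1$ be a logarithmic cut-off that equals one on the ball $B_r(x)$, vanishes outside $B_{\sqrt r}(x)$, and fulfills $\norm{\nabla\zeta}_{L^2}\lesssim|\log r|^{-1/2}$.
We integrate $|\bar\omega_N|=\bar\omega_N+2\bar\omega_N^-$ against $\zeta$ and take $\Gamma=r^{-1/2}$:
\begin{equation}\label{eq:nonconc}
\int_{B_r(x)}|\bar\omega_N|\lesssim\frac{\norm{\omega_0}_{-1}}{|\log r|^{1/2}}+r^{1/2}+\norm{(\omega_0^--r^{-1/2})_+}_{L^1}.
\end{equation}
The right-hand side is independent of $N$, $t$, and $x$, and it tends to zero with $r$.
Next, the Green function $-\frac1{2\pi}\log|x-y|$ and symmetrization give, for smooth $f$ of zero mean,
\[
Q_h(f)=\frac1{4\pi}\iint\frac{(x\times y)\cdot(\nabla h(x)-\nabla h(y))}{|x-y|^2}f(x)f(y)\,dx\,dy .
\]
This kernel is bounded, and it is continuous off the diagonal.
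By \eqref{eq:nonconc}, the diagonal is uniformly negligible, so $Q_h(\bar\omega_N(t))$ converges to the same double integral for the measure $\omega(t)$.
Finally, the heat regularizations of $\omega(t)$ are averages of its rotations, so they obey \eqref{eq:nonconc} too.
They converge to $\omega(t)$ in $H^{-1}$, which shows that this double integral equals $Q_h(\omega(t))$.
\end{proof}

\section{Questions that remain}

For $s<3$, the data that realize the lower bound in Theorem~\ref{thm:main} depend on $N$.
The theorem rules out a better rate on Sobolev balls, but an individual solution may converge faster.
We also do not claim that the exponent in Theorem~\ref{thm:L2}\,(2) is optimal.

For unbounded vorticity, our results give convergence of the whole sequence whenever the weak solution is unique in the relevant class.
Does the model select a single solution in general?
We do not know.

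\appendix

\section{Proof of Proposition~\ref{prop:expansion}}\label{app:expansion}

All maps involved are antisymmetric, so we assume $a\leq b$.
Put $\Lambda=\sqrt{\lambda_a\lambda_b}$, so that $ab\leq\Lambda\leq2ab$.
For an output degree $b-a\leq c\leq a+b$, put
\[
u=\tfrac12(\lambda_a+\lambda_b-\lambda_c).
\]
Then $-ab\leq u\leq a(b+1)$, and hence $|u|\leq\Lambda$.
For an equivariant bilinear map $B$, let $(UB)(f,g)=\sum_\alpha B(\X_\alpha f,\X_\alpha g)$.
Equivariance gives $\Delta B(f,g)=B(\Delta f,g)+B(f,\Delta g)+2(UB)(f,g)$, so
\begin{equation}\label{eq:U}
\Pi_c\,UB=u\,\Pi_cB\qquad\text{on }V_a\times V_b .
\end{equation}
In particular, on $V_a\times V_b$,
\begin{equation}\label{eq:Dmult}
\Pi_cD=\big((\lambda_a-2)(\lambda_b-2)-(u-1)^2\big)\,\Pi_c\{\cdot,\cdot\}.
\end{equation}

\smallskip\noindent\textbf{Step 1.} \emph{Large degrees.}
The addition theorem gives $\sum_m|\nabla Y_{am}|^2=\frac{2a+1}{4\pi}\lambda_a$.
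Therefore $\kappa_{\{\cdot,\cdot\}}\leq\Lambda$, and $\kappa_D\lesssim\Lambda^3$ by \eqref{eq:Dmult}.
For $a<N$, Schur's lemma and a trace computation give
\[
\sum_m(T_NY_{am})^\dagger(T_NY_{am})=\sum_m(T_NY_{am})(T_NY_{am})^\dagger=\frac{2a+1}{4\pi}I .
\]
Estimating the two terms of the commutator separately, we get $\kappa_{\{\cdot,\cdot\}_N}\leq2/\hbar\leq N$.
These bounds prove the proposition if $\Lambda>N/10$.
From now on $\Lambda\leq N/10$, so that $a,b\leq N/10$ and $c\leq N/5$.
It suffices to show that, on $V_a\times V_b$, we have $\Pi_c\{\cdot,\cdot\}_N=m_N\Pi_c\{\cdot,\cdot\}$ with
\begin{equation}\label{eq:multiplier}
m_N=1-\frac{(\lambda_a-2)(\lambda_b-2)-(u-1)^2}{6N^2}+O\Big(\frac{\Lambda^3}{N^3}\Big).
\end{equation}

\smallskip\noindent\textbf{Step 2.} \emph{The product formula.}
We recall the star product of coherent state symbols (\emph{cf.}~\cite{Be1975,Pr2000}).
Let
\[
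H=-\ii S_3,\qquad E=-\ii(S_1-\ii S_2),\qquad F=-\ii(S_1+\ii S_2)=E^\dagger ,
\]
so that $[H,E]=E$, $[H,F]=-F$, and $[E,F]=2H$.
Let $\mathcal H,\mathcal E,\mathcal F$ be the same combinations of the $\X_\alpha$.
Let $p$ be the north pole and $\mathbf e=\mathbf e_p$.
Then $E\mathbf e=0$, and the vectors $F^r\mathbf e$, $0\leq r<N$, form an orthogonal basis with
\[
\nu_r\coloneqq|F^r\mathbf e|^2=r!\,(N-1)\cdots(N-r).
\]
For matrices $A$ and $A'$ we have $E^rA'\mathbf e=(\operatorname{ad}_E^rA')\mathbf e$ and $\mathbf e^\dagger AF^r=(-1)^r\mathbf e^\dagger\operatorname{ad}_F^rA$.
Inserting the basis into $\mathbf e^\dagger AA'\mathbf e$ thus gives
\begin{equation}\label{eq:star}
\begin{gathered}
\sigma(AA')=\sum_{r<N}\nu_r^{-1}C_r(\sigma(A),\sigma(A')),\\
C_r(f,g)(p)\coloneqq(-1)^r\,\mathcal F^rf(p)\;\mathcal E^rg(p).
\end{gathered}
\end{equation}
The last expression is invariant under rotations about $p$, so it determines an equivariant bilinear map $C_r$.
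The product formula, just verified at $p$, holds everywhere by equivariance.
Notice that $C_r$ vanishes if one argument belongs to $V_a$ and $r>a$.

Put $A_r(f,g)=\frac\ii2(C_r(f,g)-C_r(g,f))$.
At $p$ we have $\X_1=\partial_2$ and $\X_2=-\partial_1$, so $C_1(f,g)=\nabla f\cdot\nabla g-\ii\{f,g\}$.
Hence $A_0=0$ and $A_1=\{\cdot,\cdot\}$.
From \eqref{eq:symbol} and \eqref{eq:star} we obtain, on $V_a\times V_b$,
\begin{equation}\label{eq:exact}
\Pi_c\{\cdot,\cdot\}_N=\frac2\hbar\sqrt{\frac{\beta_a\beta_b}{\beta_c}}\ \sum_{r=1}^{\max(a,3)}\nu_r^{-1}\Pi_cA_r .
\end{equation}

\smallskip\noindent\textbf{Step 3.} \emph{A recurrence.}
We have
\begin{gather*}
\sum_\alpha\X_\alpha\otimes\X_\alpha=-\mathcal H\otimes\mathcal H-\tfrac12(\mathcal E\otimes\mathcal F+\mathcal F\otimes\mathcal E),\\
\mathcal F\mathcal E=-\Delta-\mathcal H(\mathcal H+1),\qquad\mathcal E\mathcal F=-\Delta-\mathcal H(\mathcal H-1).
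\end{gather*}
Moreover, $\mathcal Hf(p)=0$ for every $f$.
For $f\in V_a$, $g\in V_b$, and $r\geq1$, it follows that at $p$
\begin{align*}
\mathcal F^r\mathcal Hf&=r\mathcal F^rf,&\mathcal F^r\mathcal Ef&=(\lambda_a-\lambda_{r-1})\mathcal F^{r-1}f,\\
\mathcal E^r\mathcal Hg&=-r\mathcal E^rg,&\mathcal E^r\mathcal Fg&=(\lambda_b-\lambda_{r-1})\mathcal E^{r-1}g .
\end{align*}
Consequently,
\[
UC_r=r^2C_r+\tfrac12C_{r+1}+\tfrac12(\lambda_a-\lambda_{r-1})(\lambda_b-\lambda_{r-1})C_{r-1}.
\]
This relation is symmetric in $a$ and $b$, so it holds for $A_r$ as well.
By \eqref{eq:U}, we conclude that $\Pi_cA_r=q_r\Pi_c\{\cdot,\cdot\}$, where $q_0=0$, $q_1=1$, and
\[
q_{r+1}=2(u-r^2)q_r-(\lambda_a-\lambda_{r-1})(\lambda_b-\lambda_{r-1})q_{r-1}.
\]
In particular,
\[
q_2=2(u-1),\qquad q_3=4(u-1)(u-4)-(\lambda_a-2)(\lambda_b-2).
\]
For $r\leq a$ we have $r^2\leq\Lambda$, and so $|q_{r+1}|\leq4\Lambda|q_r|+\Lambda^2|q_{r-1}|$.
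By induction, $|q_r|\leq(5\Lambda)^{r-1}$ for $1\leq r\leq a$.

\smallskip\noindent\textbf{Step 4.} \emph{Expansion.}
Since $2/(\hbar\nu_1)=\beta_1^{-1/2}$, formula \eqref{eq:exact} gives
\[
m_N=\sqrt{\frac{\beta_a\beta_b}{\beta_c\beta_1}}\ \sum_{r=1}^{\max(a,3)}\frac{\nu_1q_r}{\nu_r}.
\]
The terms with $4\leq r\leq a$ are bounded by $(6\Lambda/N)^{r-1}/r!$.
The sum therefore equals
\begin{multline*}
1+\frac{u-1}{N-2}+\frac{q_3}{6(N-2)(N-3)}+O\Big(\frac{\Lambda^3}{N^3}\Big)\\
=1+\frac{u-1}N+\frac{4(u-1)^2-(\lambda_a-2)(\lambda_b-2)}{6N^2}+O\Big(\frac{\Lambda^3}{N^3}\Big).
\end{multline*}
For the prefactor, we write
\[
-\tfrac12\log\beta_\ell=\frac{\lambda_\ell}{2N}+\sum_{j=1}^\ell\Big(\operatorname{artanh}\frac jN-\frac jN\Big).
\]
The sums for $\ell=b$ and $\ell=c$ differ by at most $a$ terms, and the sums for $\ell=a$ and $\ell=1$ have at most $a$ terms.
Each of these terms is $O(b^3/N^3)$.
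The logarithm of the prefactor is thus $-(u-1)/N+O(ab^3/N^3)$, and the prefactor is
\[
1-\frac{u-1}N+\frac{(u-1)^2}{2N^2}+O\Big(\frac{\Lambda^3}{N^3}\Big).
\]
In the product, the terms of order $1/N$ cancel, and what remains is \eqref{eq:multiplier}.
\qed

\section{Proof of Theorem~\ref{thm:main}: the upper bound}\label{app:upper}

We start with an $L^2$ stability estimate of the kind used in \cite{Ga2002,MoVi2026}.
Thanks to \eqref{eq:b1}, it only requires a little more than one derivative.

\begin{lemma}[Stability]\label{lem:stability}
Let $2\leq N\leq\infty$ and $q>1$.
Let $f$ and $\tilde f$ be real, smooth in space, and $C^1$ in time, with
\[
\partial_tf+\{f,Gf\}_N=0,\qquad\partial_t\tilde f+\{\tilde f,G\tilde f\}_N=r .
\]
Then $w=f-\tilde f$ fulfills
\[
\norm{w(t)}_0\leq\Big(\norm{w(0)}_0+\int_0^t\norm r_0\Big)\exp\Big(C_q\int_0^t\norm{\tilde f}_q\Big).
\]
\end{lemma}

\begin{proof}
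We have $\dot w+\{w,Gf\}_N+\{\tilde f,Gw\}_N=-r$.
The second term is orthogonal to $w$, and the third is bounded by \eqref{eq:b1}.
Gr\"onwall's lemma concludes the proof.
\end{proof}

Since $\norm\cdot_3\leq\norm\cdot_s$ for $s\geq3$, we may assume that $1<s\leq3$.
Let $K=\rho_N(s)^{-1/s}$, and take $N$ so large that $2\leq K<N/2$.
Let $\chi$ be the operator that multiplies $V_\ell$ by
\[
\chi(\ell)=\min\big(1,\max(0,2-\ell/K)\big).
\]
We compare $\omega_N$ with $\chi\omega$.
By (E1), $\norm{\chi\omega}_s$ is bounded on $[0,T]$, and
\[
\norm{\omega-\chi\omega}_0\lesssim K^{-s},\qquad\norm{\omega_N(0)-\chi\omega_0}_0\lesssim K^{-s}.
\]
The residual of $\chi\omega$ in \eqref{eq:lifted} is $-B_1(\psi,\omega)-B_2(\psi,\omega)$, where
\[
B_1(f,g)=\{\chi f,\chi g\}-\chi\{f,g\},\qquad B_2(f,g)=\RN(\chi f,\chi g).
\]
By Lemma~\ref{lem:stability}, it suffices to show that both maps have norm $O(K^{-s})$ from $H^{s+2}\times H^s$ to $L^2$.
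We use \eqref{eq:Sigma} with $p=s+2$ and $q=s$.

\smallskip\noindent\textbf{Step 1.} \emph{The cut-off.}
Relative to the Poisson bracket, $B_1$ has the multiplier $\chi(a)\chi(b)-\chi(c)$.
It vanishes if $a+b\leq K$.
Since $|c-b|\leq a$, its modulus is at most $\min(1,2a/K)$.
As $s>1$, we get
\begin{gather*}
\Sigma_1\lesssim\sup_{b>K/2}K^{-2}b^{2-2s}\sum_{a\leq b}a^{1-2s}\lesssim K^{-2s},\\
\Sigma_2\lesssim\sup_{a>K/2}a^{-2-2s}\sum_{b\leq a}b^{3-2s}\lesssim K^{-2s}.
\end{gather*}

\smallskip\noindent\textbf{Step 2.} \emph{The quantization error.}
For $B_2$, Proposition~\ref{prop:expansion} gives
\[
\Sigma_1\lesssim\Sigma\coloneqq\sup_{b\leq2K}b^{2-2s}\sum_{a\leq b}a^{-1-2s}\min\Big(1,\frac{ab}N\Big)^4 .
\]
After exchanging the letters, the bound for $\Sigma_2$ has the same terms multiplied by $(a/b)^4\leq1$.
So $\Sigma_2\lesssim\Sigma$ too.

If $s<2$, we split the sum at $a=N/b$ and find that it is $O((b/N)^{2s})$.
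If $s\geq2$, we bound it by $(b/N)^4\sum_{a\leq b}a^{3-2s}$.
Thus
\[
\Sigma^{1/2}\lesssim
\begin{cases}
KN^{-s},&1<s<2,\\
KN^{-2}(\log N)^{1/2},&s=2,\\
K^{3-s}N^{-2},&2<s\leq3 .
\end{cases}
\]
The values of $K$ in the three cases are $N^{s/(s+1)}$, $N^{2/3}(\log N)^{-1/6}$, and $N^{2/3}$.
In each case, the right-hand side equals $K^{-s}=\rho_N(s)$.
\qed

\section{Proof of Theorem~\ref{thm:main}: the lower bound}\label{app:lower}

Fix $s$, $R$, and $T$, and write $\mathcal E_N=\mathcal E_N(s,R,T)$.
The plan is to place a small wave packet on a nearly steady flow, in such a way that the two models make it oscillate at different frequencies.
The following lemma turns such a mismatch into an error for the nonlinear equations.

\begin{lemma}[Dephasing]\label{lem:dephasing}
For $1<q\leq s$ and $L>0$ there is $M=M(s,q,R,T,L)>0$ with the following property.
Let $N\geq2$, $\delta>0$, and $\theta,\theta'\in\mathbb R$.
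Let $\varphi$ be real and $h$ complex, both smooth and of zero mean, with $\norm h_0=1$.
Put $f=-\Delta\varphi$ and suppose that
\begin{enumerate}
\item[(a)] $\norm f_s\leq R/2$ and $\delta\norm h_s\leq R/2$;
\item[(b)] $\norm{\{f,\varphi\}}_0\norm h_q\leq L$;
\item[(c)] $\norm{\{\varphi,h\}-\ii\theta h}_0\leq L$ and $\norm{\{\varphi,h\}_N-\ii\theta'h}_0\leq L$;
\item[(d)] $|\theta-\theta'|\geq M$.
\end{enumerate}
Then $\mathcal E_N\geq\delta/16$.
\end{lemma}

\begin{proof}
Below, constants depend only on $s,q,R,T,L$.
Replacing $h$ by $\ii h$ if necessary, we may assume that $\norm{\operatorname{Re}h}_0^2\geq1/2$.
Let $\omega^0$ and $\omega^1$ be the Euler solutions with initial data $f$ and $f+\delta\operatorname{Re}h$.
Let $\omega_N^0$ and $\omega_N^1$ be their Zeitlin approximations.
Put
\[
w=\omega^1-\omega^0,\qquad w_N=\omega_N^1-\omega_N^0,\qquad
y=\langle w,h\rangle,\qquad y_N=\langle w_N,h\rangle .
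\]
Suppose that $\mathcal E_N<\delta/16$.
By (a), both data lie in the ball, so on $[0,T]$
\begin{equation}\label{eq:close}
|y-y_N|\leq\norm{w-w_N}_0\leq\delta/8 .
\end{equation}
Lemma~\ref{lem:stability} for $N=\infty$, with $\tilde f=\omega^0$ and with $\tilde f\equiv f$, gives
\[
\norm w_0\leq C\delta,\qquad\norm{\omega^0-f}_0\leq C\norm{\{f,\varphi\}}_0 .
\]
Hence $\norm{w_N}_0\leq C\delta$.
All four solutions are thus within $C(\norm{\{f,\varphi\}}_0+\delta)$ of $f$ in $L^2$.
By (a) and (b), this distance is at most $C/\norm h_q$.

We have $-\dot w_N=\{w_N,G\omega_N^1\}_N+\{\omega_N^0,Gw_N\}_N$.
Since the trilinear form is alternating,
\begin{align*}
-\dot y_N={}&\langle w_N,\{\varphi,h\}_N\rangle+\langle w_N,\{G(\omega_N^1-f),h\}_N\rangle\\
&+\langle\omega_N^0-f,\{Gw_N,h\}_N\rangle+\langle\{f,Gw_N\}_N,h\rangle .
\end{align*}
By \eqref{eq:b1}, the last three terms are $O(\delta)$.
So (c) gives $|\dot y_N+\ii\theta'y_N|\leq C\delta$.
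The same computation with the Poisson bracket gives $|\dot y+\ii\theta y|\leq C\delta$.

Let $M\geq\pi/T$ and $t_*=\pi/|\theta-\theta'|\leq\pi/M$.
Then $\ee^{-\ii\theta't_*}=-\ee^{-\ii\theta t_*}$.
Since $|y(0)|\geq\delta\norm{\operatorname{Re}h}_0^2\geq\delta/2$, we obtain
\[
|y(t_*)-y_N(t_*)|\geq|y(0)+y_N(0)|-\frac{C\delta}M\geq\frac{7\delta}8-\frac{C\delta}M .
\]
For $M\geq2C$, this contradicts \eqref{eq:close}.
\end{proof}

We work near the point $(1,0,0)$ in the coordinates $\mathbf y=(\phi,z)$, where $\phi$ is the longitude and $z=x_3$.
They are area preserving, with $\{f,g\}=f_\phi g_z-f_zg_\phi$.
Fix a smooth radial function $\zeta$, supported in $|\mathbf y|\leq1$ and equal to one for $|\mathbf y|\leq1/2$.
Fix also a smooth function $\eta$, odd in $z$ and supported in $|\mathbf y|<1/2$, with $\int\eta^2=1$.
For $0<d\leq1/2$ and $k\geq1/d$, the \emph{wave packet}
\[
h=d^{-1}\eta(\mathbf y/d)\,\ee^{\ii k\phi}
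\]
has zero mean and fulfills
\[
\norm h_0=1,\qquad\norm h_q\lesssim k^q\quad(q\geq0),\qquad\norm{\partial_\phi h-\ii kh}_0\lesssim1/d .
\]
We always take $\delta=c_0k^{-s}$, with $c_0$ so small that $\delta\norm h_s\leq R/2$.
The stream functions below are odd in $z$, so they have zero mean.
They contain a factor $\epsilon=\epsilon(s,R)\in(0,1]$, chosen so small that $\norm f_s=\norm\varphi_{s+2}\leq R/2$.
In Steps 1--3, the constant $L$ does not depend on $M$.
We fix $M$ by Lemma~\ref{lem:dephasing} and then let $N\to\infty$.

\smallskip\noindent\textbf{Step 1.} \emph{The case $1<s<2$.}
Let $1<q<2-1/s$, which implies $q\leq s$.
Put
\[
A=N^{1/(s+1)},\qquad\varphi=\epsilon A^{-s}z\,\zeta(A\mathbf y),\qquad d=1/A,\qquad k=MA^s/\epsilon .
\]
By scaling and interpolation, $\norm\varphi_p\lesssim\epsilon A^{p-s-2}$ for $p\geq0$, which gives (a).
Moreover,
\[
\norm{\{f,\varphi\}}_0\leq\norm\varphi_3\norm{\nabla\varphi}_{L^\infty}\lesssim A^{1-2s}.
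\]
Since $1-2s+sq<0$, the product in (b) tends to zero.
On the support of $h$ we have $\varphi=\epsilon A^{-s}z$.
Hence, in $L^2$,
\[
\{\varphi,h\}=-\epsilon A^{-s}\partial_\phi h=-\ii Mh+O(A^{1-s}).
\]
On the other hand, \eqref{eq:b3} gives $\norm{\{\varphi,h\}_N}_0\lesssim NA^{-s-1}=1$, with a constant independent of $M$.
So (c) and (d) hold for large $N$, with $\theta=-M$ and $\theta'=0$.
We conclude that $\mathcal E_N\gtrsim k^{-s}\gtrsim N^{-s^2/(s+1)}$.

\smallskip\noindent\textbf{Step 2.} \emph{The case $2<s\leq3$.}
We first compute the action of the third order differential operator $D(z^3,\cdot)$ on a wave packet.
Consider its coefficient of $\partial_\phi^3$ at $\mathbf y=0$.
Since $\Delta z^3=6z-12z^3$, the first term in \eqref{eq:D} contributes $-6$.
At $\mathbf y=0$ we have $\X_1=0$, $\X_2=\partial_z$, and $\X_3=-\partial_\phi$.
In the second term, only $\alpha=\gamma=3$ could therefore contribute, but $\X_3z^3=0$.
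The remaining terms have lower order.
All derivatives of $h$ of order at most three, except $\partial_\phi^3h$, have norm $O(k^2/d)$.
Consequently,
\begin{equation}\label{eq:Dpacket}
\norm{D(z^3,h)-6\ii k^3h}_0\lesssim k^3d+k^2/d .
\end{equation}

Put $d=N^{-2/5}$.
Suppose that $\varphi$ fulfills
\begin{equation}\label{eq:background}
\varphi=\mu z^3\ \text{ for }|\mathbf y|\leq d/2,\qquad
1\lesssim\mu\lesssim(\log N)^{1/2},\qquad
\norm\varphi_4\norm\varphi_6\lesssim N^{3/5},
\end{equation}
and choose $k=(MN^2/\mu)^{1/3}$.
Then $k\lesssim N^{2/3}$ and $kd\to\infty$.
Firstly,
\[
\norm{\{\varphi,h\}}_0=3\mu\norm{z^2\partial_\phi h}_0\lesssim\mu d^2k\to0 .
\]
Secondly, by \eqref{eq:b5}, \eqref{eq:Dpacket}, and the locality of $D$, we have in $L^2$
\[
\{\varphi,h\}_N=\{\varphi,h\}-\frac\mu{6N^2}D(z^3,h)+O(N^{-3+3/10}k^4)=-\ii Mh+o(1).
\]
Here we used $N^{-3+3/10}k^4\lesssim N^{-1/30}$.
So (c) and (d) hold for large $N$, with $L=1$, $\theta=0$, and $\theta'=-M$.
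If (a) and (b) hold as well, we get
\begin{equation}\label{eq:lowermu}
\mathcal E_N\gtrsim k^{-s}\gtrsim\mu^{s/3}N^{-2s/3}.
\end{equation}

For $s>2$, take $\varphi=\epsilon z^3$ on the whole sphere and $q=2$.
This flow is zonal, so $\{f,\varphi\}=0$.
With $\mu=\epsilon$, the estimate \eqref{eq:lowermu} is the required bound.

\smallskip\noindent\textbf{Step 3.} \emph{The case $s=2$.}
Here we gain a logarithm, because $H^4$ does not embed in $C^3$.
Let $I$ be the set of integers $j$ with $N^{1/4}\leq2^j\leq N^{3/10}$.
Its cardinality $J$ is comparable to $\log N$.
Put
\[
\varphi=\epsilon J^{-1/2}\sum_{j\in I}\varphi_j,\qquad\varphi_j=z^3\zeta(2^j\mathbf y).
\]
By scaling, $\norm{\varphi_j}_p\lesssim2^{(p-4)j}$ and $\norm{\nabla\varphi_j}_{L^\infty}\lesssim2^{-2j}$.
For $i\leq j$, the $H^4$ inner product of $\varphi_i$ and $\varphi_j$ is bounded by $\norm{\varphi_i}_5\norm{\varphi_j}_3\lesssim2^{i-j}$.
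Hence $\norm\varphi_4\lesssim\epsilon$, which gives (a).
Furthermore,
\[
\norm\varphi_6\lesssim N^{3/5},\qquad\norm\varphi_3\lesssim N^{-1/4},\qquad\norm{\nabla\varphi}_{L^\infty}\lesssim N^{-1/2}.
\]
Thus \eqref{eq:background} holds with $\mu=\epsilon J^{1/2}$.
With $q=11/10$, the product in (b) is $O(N^{-3/4+11/15})$, which tends to zero.
Now \eqref{eq:lowermu} gives $\mathcal E_N\gtrsim N^{-4/3}(\log N)^{1/3}$.

\smallskip\noindent\textbf{Step 4.} \emph{Smooth data and the case $s>3$.}
Let $\omega_0$ be smooth, with $g\coloneqq D(\omega_0,G\omega_0)\neq0$.
By continuity, there is $t_0\in(0,T]$ such that $\langle D(\omega,\psi),g\rangle\geq\norm g_0^2/2$ on $[0,t_0]$.
By \eqref{eq:b5}, the error $w=\omega_N-\omega$ fulfills
\[
\dot w+\{w,\psi_N\}_N+\{\omega,Gw\}_N=-\RN(\omega,\psi)=\frac{D(\omega,\psi)}{6N^2}+O(N^{-3})
\]
in $L^2$.
Pair this equation with $g$.
By \eqref{eq:b1}, both $\langle\{w,\psi_N\}_N,g\rangle=\langle w,\{\psi_N,g\}_N\rangle$ and $\langle\{\omega,Gw\}_N,g\rangle$ are $O(\norm w_0)$.
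Integration over $[0,t_0]$ gives
\[
\frac{t_0\norm g_0^2}{12N^2}\leq C\sup_{0\leq t\leq t_0}\norm{w(t)}_0+O(N^{-3}).
\]
The error is therefore at least a constant times $N^{-2}$ for large $N$.

It remains to see that such data exist; they can then be scaled into any Sobolev ball.
If the quadratic map $\omega_0\mapsto D(\omega_0,G\omega_0)$ vanished identically, polarization would give
\[
D(h,z^3)+D(-\Delta z^3,Gh)=0
\]
for every wave packet $h$.
Take $d=k^{-1/2}$ and let $k\to\infty$.
By \eqref{eq:Dpacket}, the first term has the norm $(6+o(1))k^3$.
The second term is $O(\norm{Gh}_3)=O(k)$, a contradiction.
\qed

\begin{thebibliography}{99}

\bibitem{AsRuSo2024} T.~Aschieri, B.~Ruba, and J.~P. Solovej, \emph{SU(2)-equivariant quantum channels: semiclassical analysis}, arXiv:2404.04133.

\bibitem{Be1975} F.~A. Berezin, \emph{General concept of quantization}, Comm. Math. Phys. \textbf{40} (1975), 153--174.

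\bibitem{BiSu2000} D.~Bigatti and L.~Susskind, \emph{Magnetic fields, branes, and noncommutative geometry}, Phys. Rev. D \textbf{62} (2000), 066004.

\bibitem{BrMo2026} E.~Bronasco and K.~Modin, \emph{Backward error analysis for matrix discretizations of 2-D Euler equations}, arXiv:2607.09549.

\bibitem{Ch1996} J.-Y. Chemin, \emph{A remark on the inviscid limit for two-dimensional incompressible fluids}, Comm. Partial Differential Equations \textbf{21} (1996), 1771--1779.

\bibitem{De1991} J.-M. Delort, \emph{Existence de nappes de tourbillon en dimension deux}, J. Amer. Math. Soc. \textbf{4} (1991), 553--586.

\bibitem{DiLi1989} R.~J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{DoFrMoSp2022} W.~Donnelly, L.~Freidel, S.~F. Moosavian, and A.~J. Speranza, \emph{Matrix quantization of gravitational edge modes}, arXiv:2212.09120.

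\bibitem{EbMa1970} D.~G. Ebin and J.~Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. \textbf{92} (1970), 102--163.

\bibitem{FlPaVi2022} F.~Flandoli, U.~Pappalettera, and M.~Viviani, \emph{On the infinite dimension limit of invariant measures and solutions of Zeitlin's 2D Euler equations}, J. Stat. Phys. \textbf{189} (2022); arXiv:2203.08997.

\bibitem{FrKr2002} L.~Freidel and K.~Krasnov, \emph{The fuzzy sphere star-product and spin networks}, J. Math. Phys. \textbf{43} (2002), 1737--1754.

\bibitem{Ga2002} I.~Gallagher, \emph{Mathematical analysis of a structure-preserving approximation of the bidimensional vorticity equation}, Numer. Math. \textbf{91} (2002), 223--236.

\bibitem{Ho1982} J.~Hoppe, \emph{Quantum theory of a massless relativistic surface and a two-dimensional bound state problem}, Ph.D. thesis, MIT, 1982.

\bibitem{LoMaNu2006} M.~C. Lopes Filho, A.~L. Mazzucato, and H.~J. Nussenzveig Lopes, \emph{Weak solutions, renormalized solutions and enstrophy defects in 2D turbulence}, Arch. Ration. Mech. Anal. \textbf{179} (2006), 353--387.

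\bibitem{MoPe2024} K.~Modin and M.~Perrot, \emph{Eulerian and Lagrangian stability in Zeitlin's model of hydrodynamics}, Comm. Math. Phys. \textbf{405} (2024), 177.

\bibitem{MoVi2026} K.~Modin and M.~Viviani, \emph{Two-dimensional fluids via matrix hydrodynamics}, Arch. Ration. Mech. Anal. \textbf{250} (2026), 10; arXiv:2405.14282.

\bibitem{Pr2000} P.~Pre\v{s}najder, \emph{The origin of chiral anomaly and the noncommutative geometry}, J. Math. Phys. \textbf{41} (2000), 2789--2804.

\bibitem{Sc1995} S.~Schochet, \emph{The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation}, Comm. Partial Differential Equations \textbf{20} (1995), 1077--1104.

\bibitem{Ta2011} M.~E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Springer, 2011.

\bibitem{VaGr1989} J.~C. V\'arilly and J.~M. Gracia-Bond\'ia, \emph{The Moyal representation for spin}, Ann. Physics \textbf{190} (1989), 107--148.

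\bibitem{Vr2026} R.~Vrabel, \emph{Spectral exactness and quantitative instability approximation in the Euler--Zeitlin model for zonal equilibria}, arXiv:2611.01664.

\bibitem{Yu1963} V.~I. Yudovich, \emph{Non-stationary flow of an ideal incompressible liquid}, USSR Comput. Math. Math. Phys. \textbf{3} (1963), 1407--1456.

\bibitem{Ze1991} V.~Zeitlin, \emph{Finite-mode analogs of 2D ideal hydrodynamics: coadjoint orbits and local canonical structure}, Phys. D \textbf{49} (1991), 353--362.

\bibitem{Ze2004} V.~Zeitlin, \emph{Self-consistent finite-mode approximations for the hydrodynamics of an incompressible fluid on nonrotating and rotating spheres}, Phys. Rev. Lett. \textbf{93} (2004), 264501.

\end{thebibliography}

\end{document}
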